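\documentclass[12pt,fleqn,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\al}{\alpha}
\newcommand{\g}{\gamma}
\newcommand{\e}{\epsilon}
\newcommand{\lam}{\lambda}
\newcommand{\Lam}{\Lambda}
\newcommand{\om}{\omega}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\ls}{\lesssim}
\newcommand{\gs}{\gtrsim}
\newcommand{\p}{\partial}
\newcommand{\n}{\nabla}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\supp}{\operatorname{supp}}
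\newcommand{\dist}{\operatorname{dist}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ad}{\operatorname{ad}}

\begin{document}

\title[The exact maximal speed]{The Exact Maximal Speed of Quantum Propagation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For Schr\"odinger operators which are only assumed to be semibounded, we determine the optimal slope of a light cone confining the evolution at a given energy, uniformly in the initial region. The leakage through any wider cone is exponentially small, while suitable states leave any narrower cone with probability tending to one. For many-body systems at energy $E$ above the ionization threshold $\Sigma$, the slope is $\sqrt{2(E-\Sigma)}$. For time-dependent perturbations of size $t^{-\mu}$, we replace the decay rate $t^{-1/2}$, known for $\mu>1$, by $t^{-\min(\mu,2)}$ for every $\mu>0$, and we show that this exponent is optimal.
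\end{abstract}

\maketitle

\section{Introduction}

Sigal and Soffer \cite{SigSof} found that solutions of the Schr\"odinger equation with bounded energy stay inside a cone $|x|\le ct$, up to tails with power decay. Arbunich, Pusateri, Sigal and Soffer \cite{APSS} extended this to all Kato potentials. For energies in an interval $I$, they obtained tails $O(t^{-n})$, with $n$ arbitrary, whenever $c$ exceeds $k:=\||p|\chi_I(H)\|$. In the presence of a time-dependent potential of size $t^{-\mu}$, $\mu>1$, they obtained tails $O(t^{-1/2})$.

Here we find the optimal speed in the first problem and the optimal rate in the second. To each energy $E$ we attach a number $v(E)$, the largest current carried by approximate eigenfunctions at $E$. We prove an exponential light cone estimate for $c>v(E)$, and show that for $c<v(E)$ there is no uniform decay at all. The potential need not be of Kato type, and $k$ need not be finite. For time-dependent potentials we prove the rate $t^{-\min(\mu,2)}$, for all $\mu>0$ and with the same speed, and we give examples in which this rate is attained.

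Exponential bounds are the rule for lattice systems, beginning with the work of Lieb and Robinson \cite{LR}. For one-particle evolutions with bounded group velocity they were proved in \cite{CJWW,SigWu,BFG}; these results do not cover the kinetic energy $\frac12p^2$. The optimal Lieb--Robinson velocity of certain periodic quantum walks was computed recently in \cite{ACS}.

Sections \ref{sec:res} and \ref{sec:td} contain the results for time-independent and time-dependent potentials, respectively. The former are proved in Sections \ref{sec:upper} and \ref{sec:lower}, and the latter in Sections \ref{sec:td-pf} and \ref{sec:ex}. Appendix \ref{sec:comm} contains two commutator estimates.

We write $A\ls B$ if $A\le CB$ with $C$ independent of the parameters $t,r,T,s,\rho,a$ and of the function $F$ appearing below. Inner products are linear in the second argument.

\section{The problem and results for time-independent potentials}\label{sec:res}

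Let $p:=-i\n$, and let $\cD$ be the space of compactly supported Lipschitz functions on $\R^d$. We assume that $V\in L^1_{\rm loc}(\R^d)$ is real and that
\begin{align}\label{V}
q(u):=\tfrac12\|pu\|^2+\int V|u|^2\ \text{ is bounded below and closable on }\cD.
\end{align}
(If $V\in L^2_{\rm loc}$, closability follows from the lower bound.) Let $H=-\frac12\Delta+V$ be the self-adjoint operator on $L^2(\R^d)$ associated with the closure of $q$. Condition \eqref{V} is implied by the one used in \cite{APSS},
\begin{align}\label{Kato}
\|Vu\|\le a_1\|\tfrac12\Delta u\|+a_2\|u\|,\qquad a_1<1.
\end{align}

Let $\cL$ be the set of real Lipschitz functions $F$ on $\R^d$ with $|\n F|\le1$, and fix a non-empty family $\cF\subset\cL$. With $\chi_A$ the characteristic function of $A$, we measure the transport by a bounded operator $B$ over a distance $\rho>0$ by
\begin{align}\label{N}
\cN_\rho(B):=\sup_{F\in\cF,\ a\in\R}\|\chi_{\{F\ge a+\rho\}}\,B\,\chi_{\{F\le a\}}\|.
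\end{align}
The choice $\cF=\{|x|\}$ gives concentric balls, as in \cite{APSS}. For $\cF=\cL$, the quantity \eqref{N} is the supremum of $\|\chi_YB\chi_X\|$ over all measurable sets with $\dist(X,Y)\ge\rho$.

The velocity associated with $F$ is $\g_F:=\frac12(p\cdot\n F+\n F\cdot p)$, understood as the quadratic form $\g_F(u):=\re\lan\n F\,u,pu\ran$ on $\cD$. It extends continuously to the form domain of $H$, see \eqref{g-bnd}. With $P_{E,\delta}:=\chi_{[E-\delta,E+\delta]}(H)$, we define the {\it maximal speed at energy $E$} by
\begin{align}\label{v}
v(E):=\lim_{\delta\downarrow0}\ \sup_{F\in\cF}\|P_{E,\delta}\,\g_F\,P_{E,\delta}\|.
\end{align}
The limit exists by monotonicity. The function $v$ is finite and upper semicontinuous, and we put $v(K):=\max_Kv$ for compact $K\subset\R$. The Fourier transform is normalized by $g(E)=\int\hat g(\tau)e^{i\tau E}d\tau$.

\begin{thm}[Maximal propagation speed bound]\label{thm:upper}
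Assume \eqref{V}. Let $K\subset\R$ be compact and $c>v(K)$. There are $C,\nu>0$ such that the following hold whenever $\rho>0$ and $c|t|\le\rho$.

{\rm(a)} For all $\psi\in\Ran\chi_K(H)$, $F\in\cF$ and $a\in\R$,
\begin{align}\label{est-a}
\|\chi_{\{F\ge a+\rho\}}e^{-iHt}\psi\|\le\|\chi_{\{F>a\}}\psi\|+Ce^{-\nu\rho}\|\psi\|.
\end{align}

{\rm(b)} For all $g\in C_0^\infty(\R)$ supported in $K$,
\begin{align}\label{est-b}
\cN_\rho\big(e^{-iHt}g(H)\big)\le C\|\hat g\|_{L^1}\,e^{-\nu\rho}+\int_{|\tau|\ge\rho/c-|t|}|\hat g(\tau)|\,d\tau.
\end{align}
\end{thm}

Let $g\in C_0^\infty(\R)$ and $c>v(\supp g)$. Applying \eqref{est-b} with a slightly smaller speed, we get for every $n$
\begin{align}\label{est-n}
\cN_\rho\big(e^{-iHt}g(H)\big)\ls\rho^{-n},\qquad\rho\ge c|t|.
\end{align}
If $g$ is of Gevrey order $m>1$, the right side improves to $\exp(-\nu'\rho^{1/m})$ for some $\nu'>0$. The next theorem shows that the speed cannot be lowered, for any potential.

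\begin{thm}[Optimality of the speed]\label{thm:lower}
Assume \eqref{V}. If $0<c<v(E)$ and $g\in C_0^\infty(\R)$, then
\begin{align}\label{est-low}
\liminf_{t\to\infty}\cN_{ct}\big(e^{-iHt}g(H)\big)\ge|g(E)|.
\end{align}
\end{thm}

\begin{cor}\label{cor:exact}
Let $g\in C_0^\infty(\R)$ and $c>0$. As $t\to\infty$, all limit points of $\cN_{ct}(e^{-iHt}g(H))$ lie between $\sup_{\{v>c\}}|g|$ and $\sup_{\{v\ge c\}}|g|$, where $\sup\emptyset:=0$. In particular,
\[
\inf\big\{c>0:\ \cN_{ct}\big(e^{-iHt}g(H)\big)\to0\big\}=\sup\{v(E):\ g(E)\ne0\}.
\]
\end{cor}

\begin{proof}
The lower bound is \eqref{est-low}. Let $m>\sup_{\{v\ge c\}}|g|$. The compact set $\{|g|\ge m\}$ lies in the open set $\{v<c\}$. Hence $g=g_1+g_2$ with $g_1\in C_0^\infty(\{v<c\})$ and $|g_2|\le m$, and \eqref{est-n} applies to $g_1$.
\end{proof}

Let $\Sigma:=\inf\sigma_{\rm ess}(H)\in\R\cup\{\infty\}$. The speed can be estimated, and often computed, as follows.

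\begin{prop}\label{prop:v}
{\rm(a)} Under \eqref{Kato}, $v(E)\le k=\||p|\chi_I(H)\|$ for $E$ in the interior of $I$.

{\rm(b)} Under \eqref{V}, $v(E)\le\sqrt{2(E-\Sigma)_+}$.

{\rm(c)} Let $V(x)=\sum_\al V_\al(\pi_\al x)$ be a finite sum, where the $\pi_\al\ne0$ are orthogonal projections in $\R^d$ and $V_\al$ is $\Delta$-compact on $L^2(\Ran\pi_\al)$. If $|x|\in\cF$, then $v(E)=\sqrt{2(E-\Sigma)_+}$.
\end{prop}

\medskip
{\it Earlier results.}
Bounds with power decay were proved in \cite{SigSof,Skib,APSS}, and extended to open systems in \cite{BFLOSZ} and to abstract evolutions in \cite{Zhang}. For regular many-body potentials, the value $\sqrt{2(E-\Sigma)}$ is familiar from scattering theory, see \cite{DerGer}. Kernels of functions of $H$ can also be bounded by Fourier tails by means of the wave equation \cite{CGT,Rem}; that method leads to the speed $\sqrt{2(E-\inf\sigma(H))}$. In comparison with \cite[Theorem 2.1]{APSS}, the results above give:

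(a) the exact speed, with a matching lower bound for every potential;

(b) exponential in place of power decay, see \eqref{est-a};

(c) all potentials satisfying \eqref{V}, and arbitrary initial and final regions.

The gap between $v$ and $k$ does not close when $I$ shrinks, because $k$ includes the momenta of bound particles. For a two-electron atom with nuclear charge $Z$, states with one electron in the ground state of the ion and the other far away give $k^2\ge Z^2+2(E-\Sigma)$ for every open $I$ containing $E\ge\Sigma$. On the other hand, $v(E)^2=2(E-\Sigma)$.

\medskip
{\it Tails.}
The integral in \eqref{est-b} cannot be omitted. Indeed, let $V=0$ and let $u$ have compact support. If $g(H)u$ decays exponentially, then its Fourier transform is both analytic and compactly supported, so $g(H)u=0$.

\medskip
{\it Individual states.}
Taking $\cF=\{|x|\}$ and $a=\e t$ in \eqref{est-a}, we see that $\|\chi_{\{|x|\ge ct\}}e^{-iHt}\psi\|\to0$ for every $\psi\in\Ran\chi_K(H)$ and $c>v(K)$. Theorem \ref{thm:lower} concerns the uniform quantity \eqref{N}: the fast states and their locations depend on $t$. A fixed state may move more slowly.

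\medskip
{\it Approach.}
The function \eqref{v} is an upper analogue of the best constant in the Mourre estimate, see \cite{ABG}. We show that it governs the Combes--Thomas estimate \cite{CT} near the real axis: for small $\eta$, the resolvent at $E+i\eta$ decays at the rate $|\eta|/c$ for any $c>v(E)$. Outside the cone this beats the growth of $e^{-itz}$. The factorization of the resolvent used for this purpose goes back to \cite{BCH}, and the combination of resolvent decay with the Helffer--Sj\"ostrand formula to \cite{GK,BGK}. Exponential decay comes from Ehrenpreis cut-offs \cite[Section 1.4]{Hor} whose order grows with the distance; see \cite[Appendix B]{FW} for a related argument. For the lower bound, we observe that near-maximizers in \eqref{v} are approximate eigenvectors of the localized velocity, and deduce that their envelopes move rigidly with speed $v(E)$.

\section{Time-dependent potentials}\label{sec:td}

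In this section we assume \eqref{Kato} and consider $H_t:=H+W_t$, $t\ge0$. Here $W_t(x)$ is real, jointly measurable and Lipschitz in $x$, the norm $\|W_t\|_\infty$ is locally integrable in $t$, and
\begin{align}\label{w}
w(t):=\int_t^\infty\|\n W_r\|_\infty\,dr<\infty,\qquad t\ge0.
\end{align}
Let $U(t,r)$ be the propagator of $H_t$ and $U_t:=U(t,0)$. The energy is localized by the asymptotic cut-offs of \cite{SigSof,APSS}, whose construction needs only \eqref{w}.

\begin{prop}[Asymptotic energy cut-off]\label{prop:g+}
For $g\in C_0^\infty(\R)$, the limit $g_+(H):=\lim_{T\to\infty}U_T^{-1}g(H)U_T$ exists in norm, and
\begin{align}\label{g+}
g_+(H)-U_T^{-1}g(H)U_T=\int_T^\infty U_r^{-1}\,i[W_r,g(H)]\,U_r\,dr=O(w(T)).
\end{align}
\end{prop}

\begin{proof}
The integrand is the derivative of $U_r^{-1}g(H)U_r$. It is $O(\|\n W_r\|_\infty)$ by Lemma \ref{lem:gW}.
\end{proof}

\begin{thm}[Maximal propagation speed for $t$-dependent potentials]\label{thm:td}
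Assume \eqref{Kato} and \eqref{w}. Let $g\in C_0^\infty(\R)$ and $c>v(\supp g)$. The following hold for $t\ge0$ and $\rho\ge\max(ct,1)$.

{\rm(a)} For every $n$,
\begin{align}\label{td-a}
\cN_\rho\big(U_tg_+(H)\big)\ls\frac1\rho\int_0^\rho w(r)\,dr+\rho^{-n}.
\end{align}

{\rm(b)} If, for some $\mu>0$,
\begin{align}\label{Wmu}
\|\p_x^\al W_t\|_\infty\ls\lan t\ran^{-\mu-|\al|},\qquad1\le|\al|\le2,
\end{align}
where $\lan t\ran:=(1+t^2)^{1/2}$, then
\begin{align}\label{td-b}
\cN_\rho\big(U_tg_+(H)\big)\ls\rho^{-\min(\mu,2)}.
\end{align}
\end{thm}

The exponent in \eqref{td-b} is optimal for every $\mu$, even for the balls considered in \cite{APSS} and for arbitrarily large $c$.

\begin{thm}[Optimality of the rate]\label{thm:ex}
Let $d=1$ and $\mu>0$. There are a smooth bounded $V$ and a real $g\in C_0^\infty(\R)$ with the following property. For every $c>0$ there are a smooth $W$, satisfying \eqref{Wmu} for $0\le|\al|\le2$, and sequences $t_j\to\infty$ and $0<b_j<a_j\ls t_j$, such that
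\begin{align}\label{ex}
\|\chi_{\{|x|\ge ct_j+a_j\}}\,U_{t_j}g_+(H)\,\chi_{\{|x|\le b_j\}}\|\gs t_j^{-\min(\mu,2)}.
\end{align}
Moreover, \eqref{ex} holds with $t_j^{-1}$ on the right for $V=0$, a suitable $g$, and a bounded $W$ which has bounded gradient and vanishes for $t\ge1$.
\end{thm}

\medskip
{\it Earlier results.}
In \cite{APSS}, the bound $t^{-1/2}$ is proved for $c>k$, assuming \eqref{Wmu} for $0\le|\al|\le2$ with $\mu>1$. In \cite[Theorem 4.1]{AFPS} this assumption is relaxed to conditions which imply $w\in L^1(0,\infty)$, and the rate is at best $t^{-1/2}$. Under those conditions \eqref{td-a} gives $t^{-1}$, which is optimal by the last part of Theorem \ref{thm:ex}. In our examples $b_j$ is proportional to $t_j$; we do not determine the best rate for a fixed initial ball.

\medskip
{\it The Hartree equation.}
The solutions of the Hartree equation in \cite[Theorem 1.1]{AFPS} have the form $U_tg_+(H)g(H)\phi$, with $\phi$ supported in $\{|x|\le b\}$. Their self-consistent potentials satisfy $\|\n W_t\|_\infty\ls\lan t\ran^{-m}$ for some $m>2$, by \cite[Lemma 4.2]{AFPS}. We can cut $g(H)\phi$ off at $|x|=b+\e t$, using \eqref{est-n} at time zero, and then apply \eqref{td-a}. This improves the rate in that theorem from $t^{-1/2}$ to $t^{-1}$ as $t\to+\infty$. An improvement was anticipated in \cite[Remark 1.2]{AFPS}.

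\section{Proof of Theorem \ref{thm:upper}}\label{sec:upper}

{\it Definitions and notation.}
Let $E_0:=\inf\sigma(H)$ and $\Lam:=H-E_0+1$. Let $\cH^m$ be the scale of spaces with the norms $\|u\|_m:=\|\Lam^{m/2}u\|$. For $F\in\cL$, $\lam\in\R$ and $u\in\cD$,
\begin{align}\label{gauge}
q(e^{i\lam F}u)=q(u)+\lam\g_F(u)+\tfrac12\lam^2\||\n F|u\|^2.
\end{align}
The left side is at least $E_0\|u\|^2$. Taking $\lam=\pm1$, and then using \eqref{gauge} again and duality, we obtain
\begin{align}\label{g-bnd}
|\g_F(u)|\le\|u\|_1^2,\qquad\|e^{i\lam F}u\|_{\pm1}\le(1+|\lam|)\|u\|_{\pm1}.
\end{align}
Thus $\g_F$ extends to a symmetric operator $\cH^1\to\cH^{-1}$ of norm at most $1$, and \eqref{gauge} holds on $\cH^1$. The operators
\[
H_\zeta:=H+\zeta\g_F+\tfrac12\zeta^2|\n F|^2:\ \cH^1\to\cH^{-1},\qquad\zeta\in\C,
\]
satisfy $H_\lam=e^{-i\lam F}He^{i\lam F}$ for real $\lam$.

A bounded real Lipschitz function $G$ can be written as $\int\hat f(\lam)e^{i\lam G}d\lam$ with $f\in C_0^\infty(\R)$. By \eqref{g-bnd}, multiplication by $G$ is therefore bounded on $\cH^{\pm1}$. A computation on $\cD$ then gives
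\begin{align}\label{comm}
i[H,G]=\g_G\quad\text{as operators }\cH^1\to\cH^{-1}.
\end{align}
We use the Helffer--Sj\"ostrand formula (see \cite{Dav}):
\begin{align}\label{HS}
f(H)=\frac1\pi\int\bar\p\tilde f(z)\,(H-z)^{-1}\,dE\,d\eta,\qquad z=E+i\eta,
\end{align}
for any extension $\tilde f\in C_0^\infty(\C)$ of $f$ with $\bar\p\tilde f=O(|\eta|)$. Every $f\in C_0^\infty(\R)$ has such an extension with $\bar\p\tilde f=O(|\eta|^n)$ for all $n$.

Fix $v(K)<c_0<c_1<c$, and let $K_\delta:=\{E:\dist(E,K)\le\delta\}$. There is $\delta>0$ such that
\begin{align}\label{window}
\|P_{E,\delta}\g_FP_{E,\delta}\|\le c_0\qquad\text{for all }E\in K_\delta,\ F\in\cF.
\end{align}
Indeed, each $E'\in K$ has a window of some radius $\delta(E')$ on which this bound holds. Cover $K$ by finitely many of the intervals $|E-E'|<\delta(E')/3$, and let $\delta$ be the least of their radii.

We start with the resolvent estimate.

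\begin{lemma}\label{lem:CT}
There is $\eta_0>0$ such that, for $E\in K_\delta$ and $0<|\eta|\le\eta_0$,
\[
\cN_\rho\big((H-E-i\eta)^{-1}\big)\ls|\eta|^{-1}e^{-|\eta|\rho/c_1},
\]
with a constant independent of $E$ and $\eta$.
\end{lemma}

\begin{proof}
Let $z=E+i\eta$, $S:=|H-z|^{-1/2}$ and $P:=P_{E,\delta}$. By the spectral theorem,
\[
\|S\|\le|\eta|^{-1/2},\qquad\|\Lam^{1/2}SP\|\ls|\eta|^{-1/2},\qquad\|\Lam^{1/2}S(1-P)\|\ls1.
\]
We insert $P+(1-P)$ on both sides of $\g_F$. We use \eqref{window} for the term containing $P\g_FP$, and \eqref{g-bnd} for the other three. For $|\eta|\le1$ this gives $\|S\g_FS\|\le c_0|\eta|^{-1}+C|\eta|^{-1/2}$. Hence, for $|\zeta|\le|\eta|/c_1$ and $\eta_0$ small,
\[
\|S(H_\zeta-H)S\|\le\frac{c_0}{c_1}+C|\eta|^{1/2}\le\frac{c_0+c_1}{2c_1}<1.
\]
The operator $S(H-z)S$ is unitary, and $S$ maps $L^2$ onto $\cH^1$. So $H_\zeta-z$ is invertible on the disc $|\zeta|\le|\eta|/c_1$, the inverse is analytic in $\zeta$, and $\|(H_\zeta-z)^{-1}\|\ls|\eta|^{-1}$.

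Let $u_1,u_2\in L^2$ have compact supports in $\{F\ge a+\rho\}$ and $\{F\le a\}$, respectively. The identity
\[
\lan u_1,(H-z)^{-1}u_2\ran=\lan e^{-i\bar\zeta F}u_1,(H_\zeta-z)^{-1}e^{-i\zeta F}u_2\ran
\]
holds for real $\zeta$, and hence on the whole disc. Take $\zeta=i\lam$ with $\lam=|\eta|/c_1$, and note that $\|e^{-\lam F}u_1\|\|e^{\lam F}u_2\|\le e^{-\lam\rho}\|u_1\|\|u_2\|$.
\end{proof}

The main step is the choice of an energy cut-off adapted to the distance.

\begin{prop}\label{prop:h}
There are $C,\nu>0$ and, for each $\rho>0$, a function $h_\rho\in C_0^\infty(\R)$ with $0\le h_\rho\le1$ and $h_\rho=1$ on $K$, such that
\begin{align}\label{h-est}
\cN_\rho\big(e^{-iHt}h_\rho(H)\big)\le Ce^{-\nu\rho}\qquad\text{for }c|t|\le\rho.
\end{align}
\end{prop}

\begin{proof}
Let $N\ge1$ be an integer. Rescale a fixed smooth, compactly supported probability density so that its support lies in $|E|\le\delta/(4N)$. Let $h$ be the convolution of $\chi_{K_{\delta/2}}$ with $N+1$ copies of it. Then $0\le h\le1$, $h=1$ on $K$ and $\supp h\subset K_\delta$. Putting each derivative on a different factor, we get
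\[
|h^{(j)}|\le(AN)^j,\qquad0\le j\le N+1,
\]
with $A$ independent of $N$. Let $\eta_1:=\min(\eta_0,e^{-2}A^{-1})$. Fix $\theta\in C_0^\infty(-\eta_1,\eta_1)$ equal to $1$ on $[-\eta_1/2,\eta_1/2]$, and set
\[
\tilde h(E+i\eta):=\theta(\eta)\sum_{j=0}^Nh^{(j)}(E)\frac{(i\eta)^j}{j!}.
\]
Then
\[
2\bar\p\tilde h=\theta(\eta)h^{(N+1)}(E)\frac{(i\eta)^N}{N!}+i\theta'(\eta)\sum_{j=0}^Nh^{(j)}(E)\frac{(i\eta)^j}{j!}.
\]
Since $N^N/N!\le e^N$ and $eA|\eta|\le e^{-1}$ on $\supp\theta$, we have, uniformly in $N$,
\begin{align}\label{dbar}
|\eta|^{-1}|\bar\p\tilde h|\ls Ne^{-N}+\chi_{\{|\eta|\ge\eta_1/2\}}\,e^{AN|\eta|}.
\end{align}
Apply \eqref{HS} to the extension $e^{-itz}\tilde h(z)$. Let $\kappa:=1/c_1-1/c>0$. By Lemma \ref{lem:CT} and the bound $|e^{-itz}|\le e^{|\eta|\rho/c}$,
\[
\cN_\rho\big(e^{-iHt}h(H)\big)\ls\int_{K_\delta}\int_{|\eta|\le\eta_1}|\eta|^{-1}|\bar\p\tilde h|\,e^{-\kappa|\eta|\rho}\,d\eta\,dE.
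\]
Now choose $N:=\lceil\kappa\rho/(2A)\rceil$ and $h_\rho:=h$. By \eqref{dbar}, the right side is $\ls Ne^{-N}+e^{-\kappa\eta_1\rho/4}$, which proves \eqref{h-est}.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:upper}]
If $\psi\in\Ran\chi_K(H)$, then
\[
\psi=h_\rho(H)\chi_{\{F>a\}}\psi+h_\rho(H)\chi_{\{F\le a\}}\psi.
\]
We use $\|h_\rho(H)\|\le1$ for the first term and \eqref{h-est} for the second, and obtain \eqref{est-a}. If $\supp g\subset K$, then $g=gh_\rho$, so that
\[
e^{-iHt}g(H)=\int\hat g(\tau)\,e^{-iH(t-\tau)}h_\rho(H)\,d\tau.
\]
We use \eqref{h-est} for $|\tau|<\rho/c-|t|$ and $\|h_\rho(H)\|\le1$ for the remaining $\tau$, and obtain \eqref{est-b}.
\end{proof}

\section{Proofs of Theorem \ref{thm:lower} and Proposition \ref{prop:v}}\label{sec:lower}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Write $v=v(E)$. All limits are taken as $t\to\infty$. Complex conjugation commutes with $H$ and changes the sign of $\g_F(u)$. Hence, by \eqref{v}, we can choose $F=F_t\in\cF$ and unit vectors $u=u_t\in\Ran P_{E,t^{-2}}$ with $\g_F(u)\to v$.

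Let $P:=P_{E,t^{-1/4}}$ and $\Gamma:=P\g_FP$. By \eqref{v} again, $\|\Gamma\|\le v+o(1)$. Therefore
\begin{align}\label{eigen}
\|(\Gamma-v)u\|^2=\|\Gamma u\|^2-2v\g_F(u)+v^2\to0.
\end{align}
We claim that, for each fixed $\xi\in\R$,
\begin{align}\label{mode}
r_t(\xi):=e^{-iHt}g(H)e^{i\xi F/t}u-g(E)e^{-iEt}e^{i\xi(F/t-v)}u\to0.
\end{align}
Let $\lam:=\xi/t$, $E':=E+\lam v$ and $u':=(H-E)^{-1}(1-P)\g_Fu$. By \eqref{g-bnd}, $\|u'\|_1\ls t^{1/4}$. Since $\g_Fu-(H-E)u'=\Gamma u$, we have
\begin{align*}
(H_\lam-E')(u-\lam u')={}&(H-E)u+\lam(\Gamma-v)u\\
&-\lam^2(\g_F-v)u'+\tfrac12\lam^2|\n F|^2(u-\lam u').
\end{align*}
By \eqref{eigen}, the right side is $o(1/t)$ in $\cH^{-1}$. In view of \eqref{g-bnd}, the vector $\tilde u:=e^{i\lam F}(u-\lam u')$ thus satisfies $\|(H-E')\tilde u\|_{-1}=o(1/t)$. For $y\ge E_0$ and $t\ge1$,
\[
|e^{-iyt}g(y)-e^{-iE't}g(E')|\ls\min(1,t|y-E'|)\ls t\,|y-E'|\,(y-E_0+1)^{-1/2}.
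\]
The spectral theorem now gives $e^{-iHt}g(H)\tilde u-e^{-iE't}g(E')\tilde u\to0$. Since $\|\lam u'\|\to0$, $g(E')\to g(E)$ and $E't=Et+\xi v$, this proves \eqref{mode}.

Next we superpose these modes. Let $\varphi:=\chi_{[c-v,0]}$. For $\al\in\R$, set
\[
R_t(\al):=e^{-iHt}g(H)\varphi(F/t-\al)u-g(E)e^{-iEt}\varphi(F/t-v-\al)u.
\]
We apply Plancherel's theorem in the variable $\al$. Using \eqref{mode}, the bound $\|r_t(\xi)\|\le2\|g\|_\infty$ and dominated convergence, we get
\[
\int\|R_t(\al)\|^2d\al=2\pi\int|\hat\varphi(\xi)|^2\|r_t(\xi)\|^2d\xi\to0.
\]
The function $\varphi(F/t-\al)$ is supported in $\{F\le\al t\}$, and $\varphi(F/t-v-\al)$ is supported in $\{F\ge\al t+ct\}$. Consequently,
\[
|g(E)|\,\|\varphi(F/t-v-\al)u\|\le\cN_{ct}\big(e^{-iHt}g(H)\big)\|\varphi(F/t-\al)u\|+\|R_t(\al)\|.
\]
By Fubini's theorem, the two factors containing $\varphi$ both have norm $(v-c)^{1/2}$ in $L^2(d\al)$. Taking this norm gives \eqref{est-low}.
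\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:v}]
(a) This follows from $|\g_F(u)|\le\|u\|\|pu\|$.

(b) Let $\Sigma'<\Sigma$. The operator $B:=(\Sigma'-H)_+$ has finite rank, and $H-\Sigma'+B=(H-\Sigma')_+\ge0$. For $F\in\cL$ and $R>0$, set
\[
F_R(x):=F\big((1-R/|x|)_+x\big)-F(0).
\]
The inner map is $1$-Lipschitz, so $F_R\in\cL$. Also $F_R=0$ for $|x|\le R$, and $|F-F(0)-F_R|\le R$. Let $u\in\Ran P_{E,\delta}$ be a unit vector. By \eqref{comm}, with $H-E$ in place of $H$, we have $|\g_F(u)-\g_{F_R}(u)|\le2\delta R$. Moreover,
\[
\|e^{-i\lam F_R}Be^{i\lam F_R}-B\|\le\e_R:=4\|B\chi_{\{|x|>R\}}\|,
\]
and $\e_R\to0$ as $R\to\infty$. We evaluate the non-negative form $H-\Sigma'+B$ at $e^{\pm i\lam F_R}u$ and use \eqref{gauge}. For $\lam>0$, this gives
\[
|\g_F(u)|\le2\delta R+\lam^{-1}\big((E+\delta-\Sigma')_++\e_R\big)+\lam/2.
\]
Let $\delta\to0$, then $R\to\infty$, then $\Sigma'\to\Sigma$, and finally minimize over $\lam$.

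(c) For a unit vector $\om\in\R^d$, let $H^\om:=-\frac12\Delta+\sum_{\al:\,\pi_\al\om=0}V_\al(\pi_\al x)$. The HVZ theorem (see \cite{DerGer,HunSig}) states that $\Sigma=\min_\om\inf\sigma(H^\om)$. Fix a minimizing $\om$. Then $H^\om=\frac12(\om\cdot p)^2+H'$, where $H'$ acts in the variable $x'\in\om^\perp$ and $\inf\sigma(H')=\Sigma$.

Let $E=\Sigma+\xi^2/2$ with $\xi>0$. Take a Weyl sequence $\phi_n\in C_0^\infty(\om^\perp)$ for $H'$ at $\Sigma$ and a real normalized $\varphi\in C_0^\infty(\R)$, and set
\[
u_{n,y}(x):=\phi_n(x')\,n^{-1/2}\varphi\big((\om\cdot x-y)/n\big)\,e^{i\xi\om\cdot x}.
\]
For fixed $n$ and $y\to\infty$, relative compactness gives $(H-H^\om)u_{n,y}\to0$. Also $\g_{|x|}(u_{n,y})\to\xi$, since $\n|x|\to\om$ uniformly on the support. So, for suitable $y_n$, the unit vectors $u_n:=u_{n,y_n}$ satisfy $(H-E)u_n\to0$ and $\g_{|x|}(u_n)\to\xi$. For each $\delta>0$ we have $\|(1-P_{E,\delta})u_n\|_1\to0$, and \eqref{g-bnd} yields $\|P_{E,\delta}\g_{|x|}P_{E,\delta}\|\ge\xi$. Together with (b), this proves (c).
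\end{proof}

\section{Proof of Theorem \ref{thm:td}}\label{sec:td-pf}

We use propagation observables, as in \cite{SigSof,APSS}, with two changes. The errors are estimated at the level of amplitudes rather than probabilities. In addition, the front may move faster at early times, when the potential can still change the energy appreciably.

Under \eqref{Kato}, $\cH^1$ and $\cH^2$ are the usual Sobolev spaces. Fix $v(\supp g)<c_0<c_1<c$. The operator $g_+(H)$ is linear in $g$. By \eqref{window} and a partition of unity, we may therefore assume that $g$ is real, that $|g|\le1$, and that there is $h\in C_0^\infty(\R)$ with
\begin{align}\label{h}
0\le h\le1,\qquad hg=g,\qquad\|h(H)\g_Fh(H)\|\le c_0\quad\text{for all }F\in\cF.
\end{align}
We first estimate the part of the solution which leaves this energy window.

\begin{lemma}\label{lem:energy}
Let $\psi_r:=U(r,T)g(H)\phi$, where $\|\phi\|\le1$. Then
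\begin{align}\label{en1}
\|(1-h(H))\psi_r\|_1\ls w(\min(r,T)).
\end{align}
If \eqref{Wmu} holds and $0\le r\le T$, then
\begin{align}\label{en2}
\Lam(1-h(H))\psi_r=\xi_r+\xi_r',\qquad\|\xi_r\|_1\ls\lan r\ran^{-\mu},\quad\|\xi'_r\|\ls\lan r\ran^{-\mu-1}.
\end{align}
\end{lemma}

\begin{proof}
The Dyson series for $U$ converges in $\cH^1$, and under \eqref{Wmu} also in $\cH^2$. For a solution $\psi_r$ with data in one of these spaces, $e^{iHr}\psi_r$ is absolutely continuous in that space, with derivative $-ie^{iHr}W_r\psi_r$. By \eqref{comm}, $\p_r\|\psi_r\|_1^2=-\g_{W_r}(\psi_r)$. So \eqref{g-bnd}, \eqref{w} and Gronwall's inequality show that $U(r,r')$ is uniformly bounded on $\cH^1$. Furthermore,
\begin{align}\label{Duh}
B\psi_r=U(r,T)B\psi_T-i\int_T^rU(r,r')[B,W_{r'}]\psi_{r'}\,dr'
\end{align}
if $B$ is a bounded function of $H$. Under \eqref{Wmu} and for data in $\cH^2$, it suffices that $B\Lam^{-1}$ is bounded. Taking $B=1-h(H)$, for which $B\psi_T=0$, and using Lemma \ref{lem:gW}, we obtain \eqref{en1}.

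Now assume \eqref{Wmu}. We have $[H,W_r]=-\n W_r\cdot\n-\frac12\Delta W_r$, where
\begin{align}\label{split}
\|\n W_r\cdot\n u\|_1\ls\lan r\ran^{-\mu-1}\|u\|_2,\qquad\|(\Delta W_r)u\|\ls\lan r\ran^{-\mu-2}\|u\|.
\end{align}
Thus \eqref{Duh} with $B=\Lam$ and Gronwall's inequality give $\|\psi_r\|_2\ls1$. Next take $B=\Lam-f(H)$, where $f(H):=\Lam h(H)$, so that again $B\psi_T=0$. Let $\xi'_r$ be the contribution of $\Delta W$ to the integral in \eqref{Duh}. Let $\xi_r$ be the contribution of $\n W\cdot\n$ and $[f(H),W]$. Then \eqref{en2} follows from \eqref{split}, Lemma \ref{lem:gW} and the uniform boundedness of $U$ on $\cH^1$.
\end{proof}

The next statement controls a front moving with variable speed.

\begin{prop}\label{prop:front}
Fix a real $f\in C_0^\infty(\R)$, numbers $0\le\kappa<\kappa'$ and $C_0>0$, and an integer $n\ge1$. Let $G\in\cL$, and let $J\subset[0,\infty)$ be an interval with endpoints $r_0,r_1$, in either order. Let $M:J\to[1,\infty)$ be continuous and $A_r:=f(\Lam/M(r)^2)$. Suppose that
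\[
\|A_r\g_GA_r\|\le\kappa M(r)\ \text{ on }J,\qquad D:=\int_JM(r)\,dr\le C_0s.
\]
Let $\psi_r\in\cH^1$ be a solution with $\|\psi_r\|\le1$, and $\psi_r^\perp:=(1-A_r)\psi_r$. Then, for large $s$,
\[
\|\chi_{\{G\ge a+\kappa'D+s\}}\psi_{r_1}\|\ls\|\chi_{\{G>a\}}\psi_{r_0}\|+\cE+s^{-n},
\]
where $\cE:=s^{-1}\int_Je(r)\,dr$ and $e(r):=M(r)\|\psi_r^\perp\|+\|p\psi_r^\perp\|$. The constant and the threshold for $s$ depend only on $H,f,\kappa,\kappa',C_0,n$.
\end{prop}

\begin{proof}
Let $N:=2n$, $\beta(y):=(y(1-y))_+$ and $\Theta(y):=\int_{-\infty}^y\beta^{2N}$. Since $\beta$ is $1$-Lipschitz, $\Theta\ge\beta^{2N+1}/(2N+1)$, and so $\beta^{4N}\ls\Theta$. Define
\[
G_r:=s^{-1}\Big(G-a-\kappa'\Big|\int_{r_0}^rM\Big|\Big),\qquad Y(r)^2:=\lan\psi_r,\Theta(G_r)\psi_r\ran.
\]
Omitting the index $r$, put $b:=\beta(G_r)$ and $u:=b^N\psi$. Then $|\n b|\le1/s$ and $\|b^{2N}\psi\|\ls Y$. Let $\pm$ be the sign of $r_1-r_0$. Since $W_r$ commutes with $\Theta(G_r)$, \eqref{comm} gives
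\begin{align}\label{dY}
\pm\p_rY^2=s^{-1}\big(\pm j-\kappa'M\|u\|^2\big),\qquad j:=\re\lan b^{2N}\n G\,\psi,p\psi\ran.
\end{align}
Using $\psi=A\psi+\psi^\perp$, we write
\[
j=\re\lan\n G\,b^NA\psi,b^NpA\psi\ran+\re\lan\n G\,b^{2N}\psi,p\psi^\perp\ran+\re\lan\n G\,\psi^\perp,b^{2N}pA\psi\ran.
\]
By Lemma \ref{lem:weight}, the first term equals
\[
\g_G(Au)+O\big(Ms^{-1/2}(\|u\|^2+s^{-N})\big),
\]
and $|\g_G(Au)|\le\kappa M\|u\|^2$ by assumption. The same lemma, with $2N$ in place of $N$, gives $\|b^{2N}pA\psi\|\ls M(Y+s^{-N})$. Hence, for large $s$,
\[
|j|\le\kappa'M\|u\|^2+CMs^{-N}+Ce(r)(Y+s^{-N}).
\]
We insert this in \eqref{dY} and integrate. For $Y_*:=\max_JY$ we find
\[
Y_*^2\le Y(r_0)^2+Cs^{-N}+C\cE\,(Y_*+s^{-N}),
\]
and therefore $Y_*\ls Y(r_0)+\cE+s^{-n}$. It remains to note that $\Theta$ is bounded, vanishes on $(-\infty,0]$ and equals a positive constant on $[1,\infty)$.
\end{proof}

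In part (b) of the theorem we may assume that $\mu\le2$. Let $\varepsilon(\rho)$ be the right side of \eqref{td-a} in case (a), and $\varepsilon(\rho):=\rho^{-\mu}$ in case (b). It suffices to consider large $\rho$ and $n\ge2$. Set
\[
s:=\sigma\rho,\qquad\sigma:=\tfrac15(1-c_1/c).
\]

\begin{lemma}\label{lem:two}
There is $\e\in(0,1]$ such that the following holds with $T:=\e\rho$. Let $G=\pm F$ with $F\in\cF$, and let $\psi_r=U(r,T)g(H)\phi$ with $\|\phi\|\le1$. Then
\begin{align}
\|\chi_{\{G\ge a+2s\}}\psi_t\|&\ls\|\chi_{\{G>a\}}\psi_T\|+\varepsilon(\rho),&&0\le t\le T,\label{early}\\
\|\chi_{\{G\ge a+s+c_1t\}}\psi_t\|&\ls\|\chi_{\{G>a\}}\psi_T\|+\varepsilon(\rho),&&T\le t\le\rho/c.\label{late}
\end{align}
\end{lemma}

\begin{proof}
For any fixed $\e\in(0,1]$ we have
\begin{align}\label{wT}
w(T)\ls\varepsilon(\rho).
\end{align}
In case (a) this holds because $w$ is non-increasing, and in case (b) by \eqref{Wmu}.

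We apply Proposition \ref{prop:front} with $r_0=T$ and $r_1=t$. By \eqref{h}, we can take $M=1$, $A_r=h(H)$, $\kappa=c_0$ and $\kappa'=c_1$. Then $e(r)\ls w(\min(r,T))$ by \eqref{en1}. This proves \eqref{late} in both cases. It also proves \eqref{early} in case (a), provided $c_1\e\le\sigma$.

It remains to prove \eqref{early} in case (b). Fix a real $f\in C_0^\infty(\R)$ equal to $1$ on $[-1,1]$. There is $\kappa$ such that $A=f(\Lam/M^2)$ satisfies $\|A\g_GA\|\le\|A\|\|pA\|\le\kappa M$ for all $M\ge1$. Let $\kappa':=\kappa+1$ and
\[
M(r):=\frac{\sigma}{6\kappa'}\Big(\rho^{2/3}\lan r\ran^{-2/3}+\rho\lan r\ran^{-3/2}\Big).
\]
Then $\kappa'\int_0^\rho M\le s$. Also $M(r)\ge\frac{\sigma}{6\kappa'}(2\e)^{-2/3}$ on $[0,T]$ once $T\ge1$. Fix $\e$ so small that $M(r)\ge1$ and $(1-A_r)h(H)=0$ on $[0,T]$. By \eqref{en2},
\[
\psi_r^\perp=(1-A_r)\Lam^{-1}(\xi_r+\xi_r').
\]
Since $\Lam\ge M^2$ on the range of $1-A_r$, we obtain
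\[
M^{-1}e(r)\ls M^{-3}\lan r\ran^{-\mu}+M^{-2}\lan r\ran^{-\mu-1}.
\]
The first term in the definition of $M$ gives $M^{-3}\ls\rho^{-2}\lan r\ran^2$, and the second gives $M^{-2}\ls\rho^{-2}\lan r\ran^3$. As $\mu\le2$, it follows that
\[
M^{-1}e(r)\ls\rho^{-2}\lan r\ran^{2-\mu}\ls\rho^{-\mu},\qquad0\le r\le T.
\]
Hence $\cE\ls\rho^{-\mu}$, and Proposition \ref{prop:front} yields \eqref{early}.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:td}]
Let $F\in\cF$. Adding a constant to $F$ does not change $\g_F$, so we may take $a=0$ in \eqref{N}. By \eqref{g+} and \eqref{wT},
\begin{align}\label{pull}
U_tg_+(H)=U(t,T)g(H)U_T+O(\varepsilon(\rho)).
\end{align}
First let $\psi_r:=U(r,T)g(H)\chi_{\{F>3s\}}\phi$, with $\|\phi\|\le1$. The adjoint of \eqref{est-n} at time zero gives $\|\chi_{\{F<2s\}}\psi_T\|\ls\rho^{-n}$. So \eqref{early}, used at time zero with $G=-F$ and $a=-2s$, gives $\|\chi_{\{F\le0\}}\psi_0\|\ls\varepsilon(\rho)$. Taking adjoints, we find
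\[
\|\chi_{\{F>3s\}}\,g(H)U_T\,\chi_{\{F\le0\}}\|\ls\varepsilon(\rho).
\]
Now let $\psi_r:=U(r,T)g(H)U_T\chi_{\{F\le0\}}\phi$. We have just shown that $\|\chi_{\{F>3s\}}\psi_T\|\ls\varepsilon(\rho)$. Apply \eqref{early} if $t\le T$, and \eqref{late} if $t\ge T$, with $G=F$ and $a=3s$. Since $5s+c_1t\le\rho$, we get $\|\chi_{\{F\ge\rho\}}\psi_t\|\ls\varepsilon(\rho)$. Together with \eqref{pull}, this proves \eqref{td-a} and \eqref{td-b}.
\end{proof}

\section{Proof of Theorem \ref{thm:ex}}\label{sec:ex}

The exponents $2$ and $\mu$ come from different mechanisms. In this section, errors in identities between functions are measured in $L^2(\R)$.

\medskip
{\it The case $\mu\ge2$, and the last assertion.}
Here the potential stops a very fast particle far from its starting point. Let $V=0$, $g(0)=1$ and $m\in\{1,2\}$. Choose non-negative, non-zero functions $\kappa\in C_0^\infty(\frac23,1)$ and $\varphi\in C_0^\infty(1,\frac43)$. Choose a real $\beta\in C_0^\infty(\frac12,4)$ equal to $1$ on $[1,3]$. With $L$ running through $8^j$, $j\ge1$, define
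\[
W_t(x):=2\kappa(t)\sum_LL^{-m}\beta(x/L)\cos\theta_L(x,t),\qquad\theta_L(x,t):=Lx-\tfrac12L^2t.
\]
The terms have disjoint supports. So $W$ and its $x$-derivatives up to order $m$ are bounded, $\sup_t\|W_t\|_{L^2}<\infty$, and $W_t=0$ for $t\ge1$. For $m=2$, condition \eqref{Wmu} holds for all $\mu$ and $0\le|\al|\le2$. Moreover,
\[
U_tg_+(H)=e^{-iH(t-1)}g(H)U_1,\qquad t\ge1.
\]
Write $[f]_L(x):=L^{-1/2}f(x/L)$, and let $\phi_L:=e^{iLx}[\varphi]_L$. By Galilean invariance and scaling,
\[
e^{-iHr}\phi_L=e^{i\theta_L}\big[(e^{-iHr/L^2}\varphi)(\cdot-r)\big]_L.
\]
For $0\le r\le1$ we have $e^{-iHr/L^2}\varphi=\varphi+\frac{ir}{2L^2}\varphi''+O(L^{-4})$, and $\beta=1$ on the support of $\varphi(\cdot-r)$. Hence
\begin{align}\label{Wphi}
W_re^{-iHr}\phi_L=L^{-m}\kappa(r)(1+e^{2i\theta_L})[\varphi(\cdot-r)]_L+O(L^{-m-2}).
\end{align}
For $f$ a translate of $\varphi$, the Fourier transform shows that:
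\begin{itemize}
\item $\|e^{-iH\tau}e^{i\xi x}[f]_L\|_\infty\ls L^{-1/2}$ for all $\tau,\xi\in\R$;
\item $g(H)e^{i\xi x}[f]_L=O(L^{-3})$ for $\xi\ge L$;
\item $e^{-iH\tau}g(H)[f]_L=[f]_L+o(1)$ as $L\to\infty$, uniformly for $|\tau|\ls L$.
\end{itemize}
By the first fact, the $L^2$ bound on $W_t$ and Duhamel's formula, $U(1,r)-e^{-iH(1-r)}$ is $O(L^{-1/2})$ on $e^{i\xi x}[f]_L$. We insert \eqref{Wphi} in
\[
U_1\phi_L=e^{-iH}\phi_L-i\int_0^1U(1,r)W_re^{-iHr}\phi_L\,dr
\]
and use the other two facts. For $t=L/(6c)$, this gives
\[
U_tg_+(H)\phi_L=-iL^{-m}[\kappa*\varphi]_L+o(L^{-m}).
\]
The function $\phi_L$ is supported in $|x|\le b:=4L/3$. The function $[\kappa*\varphi]_L$ is supported in $|x|\ge5L/3=ct+a$, where $a:=3L/2$. Their norms are non-zero and independent of $L$. So the left side of \eqref{ex} is $\gs t^{-m}$, as required.

\medskip
{\it The case $0<\mu<2$.}
Here a weak resonant field drives transitions between two bands with different group velocities. Let $V=2\e\cos x$. Consider $H$ on functions with $e(x+2\pi)=ie(x)$, with the inner product $(e,f):=\frac1{2\pi}\int_0^{2\pi}\bar ef$. For small $\e$, the two lowest eigenvalues $E_1<E_2$ are simple, with smooth normalized eigenfunctions $e_1=e^{ix/4}+O(\e)$ and $e_2=e^{-3ix/4}+O(\e)$. Put
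\[
\om:=E_2-E_1,\qquad v_n:=(e_n,pe_n),\qquad D:=(e_1,pe_2).
\]
Then $v_1=\frac14+O(\e)$, $v_2=-\frac34+O(\e)$, and
\[
-\om D=(e_1,[H,p]e_2)=(e_1,iV'e_2)=-\e+O(\e^2).
\]
Fix $\e>0$ so small that $D\ne0$, $|v_n|\le1$ and $s_0:=5/(v_1-v_2)\in(4,6)$. Fix a real $g\in C_0^\infty(\R)$ with $g(E_1)=1$ and $g(E_2)=0$. Increasing $c$ only strengthens \eqref{ex}, so we assume $c>\max(1,v(\supp g))$, where $\cF=\{|x|\}$.

Choose $0\le\kappa\in C_0^\infty(4,6)$ with $\kappa(s_0)>0$, and a real $\beta\in C_0^\infty(\R)$ with $\beta(y)=y$ for $|y|\le7$. Define
\[
W^T_t(x):=T^{-\mu}\kappa(t/T)\beta(x/T)\cos\om t,\qquad W:=\sum_jW^{T_j},
\]
where $T_1\ge1$ and $T_{j+1}\ge2T_j$. Then \eqref{Wmu} holds for all $\al$, with constants independent of the sequence $(T_j)$. We choose this sequence inductively. Suppose that $W^<:=\sum_{i<j}W^{T_i}$ has been fixed, and let $T=T_j\to\infty$.

Take $0\le\varphi_2\in C_0^\infty(-1,1)$ with $\|\varphi_2\|=1$, let $\varphi_1(y):=\varphi_2(y+5)$, and define
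\[
\Psi^n_r(x):=T^{-1/2}e^{-iE_nr}\varphi_n\big((x-v_nr)/T\big)e_n(x),\qquad n=1,2.
\]
These packets have bounded norms, and $(H-E_n)\Psi_r^n=O(T^{-1})$. We claim that
\begin{align}\label{packet}
U(r,r')\Psi^n_{r'}=\Psi^n_r+o(1),\qquad\text{uniformly for }0\le r,r'\le6T.
\end{align}
Since $(p-v_n)e_n$ is orthogonal to $e_n$, there is a smooth $f_n$, with the same boundary condition, such that $(H-E_n)f_n=i(p-v_n)e_n$. A direct computation shows that
\[
\tilde\Psi^n_r:=\Psi_r^n+T^{-3/2}e^{-iE_nr}\varphi_n'\big((x-v_nr)/T\big)f_n(x)
\]
satisfies $(i\p_r-H)\tilde\Psi^n_r=O(T^{-2})$. Let $\Phi_r:=\int_0^rW^T_{r'}dr'$. An integration by parts in time gives $\|\p_x^l\Phi_r\|_\infty\ls T^{-\mu-l}$ for $l\le2$. Therefore
\[
(i\p_r-H-W_r^T)\,e^{-i\Phi_r}\tilde\Psi_r^n=O(T^{-2}+T^{-1-\mu}).
\]
Finally, $W^<$ has fixed compact support in space-time and $|\tilde\Psi^n_r|\ls T^{-1/2}$, so that $\int\|W_r^<\tilde\Psi_r^n\|dr\to0$. Duhamel's formula now gives \eqref{packet}.

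Let $t:=T/c$, $b:=T$ and $a:=2T$. Then $\Psi_0^2$ is supported in $|x|\le b$, and $\Psi^1_t$ is supported in $|x|\ge3T=ct+a$. It thus suffices to bound $Q:=\lan\Psi_t^1,U_tg_+(H)\Psi_0^2\ran$ from below. By \eqref{g+},
\begin{align}\label{Q}
Q={}&\lan\Psi_t^1,U_tU_{4T}^{-1}g(H)U_{4T}\Psi_0^2\ran\notag\\
&+\int_{4T}^{6T}\lan U(r,t)\Psi_t^1,\,i[W_r^T,g(H)]\,U_r\Psi_0^2\ran\,dr+O(T_{j+1}^{-\mu}).
\end{align}
Up to time $4T$ the evolution is that of $H+W^<$, and $U_{4T}^{-1}g(H)U_{4T}$ is the asymptotic cut-off for that evolution. The potential $W^<$ satisfies \eqref{Wmu} with exponent $2$. By Theorem \ref{thm:td}(b), the first term in \eqref{Q} is therefore $O(T^{-2})=o(T^{-\mu})$.

In the integral, the commutator is $O(T^{-\mu-1})$. By \eqref{packet}, we may replace the two vectors by $\Psi_r^1$ and $\Psi_r^2$, with a total error $o(T^{-\mu})$. Next we use \eqref{gW-rep}. For bounded $z$ we have, in $\cH^1$,
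\[
(H-z)^{-1}\Psi_r^n=(E_n-z)^{-1}\Psi_r^n+O(T^{-1}|\im z|^{-2}).
\]
Also, $\p_xW^T_r$ is constant on the support of $\Psi_r^2$. Since $(g(E_1)-g(E_2))/(E_2-E_1)=1/\om$, we obtain
\[
\lan\Psi_r^1,i[W_r^T,g(H)]\Psi_r^2\ran=\om^{-1}T^{-\mu-1}\kappa(r/T)\cos(\om r)\lan\Psi_r^1,p\Psi_r^2\ran+O(T^{-\mu-2}).
\]
The function $\bar e_1pe_2$ is periodic with mean $D$. Hence
\[
\lan\Psi_r^1,p\Psi_r^2\ran=e^{-i\om r}D\,\Gamma(r/T)+o(1),\qquad\Gamma(s):=\int\varphi_1(y-v_1s)\varphi_2(y-v_2s)\,dy.
\]
Here $\Gamma\ge0$ and $\Gamma(s_0)=1$. Integrating in $r$, we arrive at
\[
Q=\big(Q_0+o(1)\big)T^{-\mu}+O(T_{j+1}^{-\mu}),\qquad Q_0:=\frac{D}{2\om}\int\kappa\,\Gamma\ne0.
\]
The term $o(1)$ does not depend on the later pulses, and the constant in the last term does not depend on the sequence. So we can choose each $T_j$ so large that the term $o(1)$ is at most $|Q_0|/4$ in modulus, and that the last error at the preceding step is at most $|Q_0|T_{j-1}^{-\mu}/4$. Then $|Q|\ge|Q_0|T_j^{-\mu}/2$ for every $j$, which proves \eqref{ex}. \qed

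\appendix
\section{Commutator estimates}\label{sec:comm}

Throughout this appendix we assume \eqref{Kato} and fix $f\in C_0^\infty(\R)$. The two lemmas are variants of standard estimates (cf. \cite[Appendix A]{APSS}), in a form which requires only Lipschitz multipliers.

\begin{lemma}\label{lem:gW}
If $W$ is real, bounded and Lipschitz, then $\|[W,f(H)]u\|_1\ls\|\n W\|_\infty\|u\|$.
\end{lemma}

\begin{proof}
By \eqref{comm} and \eqref{HS},
\begin{align}\label{gW-rep}
i[W,f(H)]=\frac1\pi\int\bar\p\tilde f(z)\,(H-z)^{-1}\g_W(H-z)^{-1}\,dE\,d\eta.
\end{align}
On $\supp\tilde f$, the resolvent maps $\cH^{-1}$ to $\cH^1$ with norm $O(|\eta|^{-1})$. By \eqref{g-bnd}, $\g_W$ maps $\cH^1$ to $\cH^{-1}$ with norm at most $\|\n W\|_\infty$.
\end{proof}

\begin{lemma}\label{lem:weight}
Let $M,s\ge1$ and $A:=f(\Lam/M^2)$, and let $B$ be either $A$ or $M^{-1}pA$. Let $b$ be a Lipschitz function with $0\le b\le1$ and $|\n b|\le1/s$. Then $\|B\|\ls1$ and, for every integer $N\ge1$,
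\[
\|b^NB\psi-Bb^N\psi\|\ls s^{-1/2}\big(\|b^N\psi\|+s^{-N/2}\|\psi\|\big),
\]
with constants independent of $M$, $s$ and $b$.
\end{lemma}

\begin{proof}
Write $\ad_bB:=[b,B]$. We first show that
\begin{align}\label{ad}
\|\ad_b^jB\|\ls s^{-j},\qquad j\ge0.
\end{align}
Let $F:=sb\in\cL$ and $\Lam_\zeta:=H_\zeta-E_0+1$. For $z=E+i\eta\in\supp\tilde f$ with $\eta\ne0$, the operator $S:=|\Lam-M^2z|^{-1/2}$ satisfies $\|S\|^2\le M^{-2}|\eta|^{-1}$ and $\|\Lam^{1/2}S\|^2\ls|\eta|^{-1}$. By \eqref{g-bnd}, there is a fixed $\e>0$ such that $\|S(\Lam_\zeta-\Lam)S\|\le\frac12$ for $|\zeta|\le\e|\eta|$. As in Lemma \ref{lem:CT}, the inverse $R_\zeta:=(\Lam_\zeta-M^2z)^{-1}$ is analytic on this disc, and
\[
M^2\|R_\zeta\|+M\|\Lam^{1/2}R_\zeta\|\ls|\eta|^{-1}.
\]
Its $j$-th derivative at $\zeta=0$ is $(-i)^j\ad_F^jR_0$. By \eqref{HS}, $A=\pi^{-1}M^2\int\bar\p\tilde f\,R_0\,dE\,d\eta$. So Cauchy's estimates give
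\[
\|\ad_F^jA\|+M^{-1}\|\Lam^{1/2}\ad_F^jA\|\ls1.
\]
Since $p\Lam^{-1/2}$ is bounded and $\ad_b^j(pA)=p\ad_b^jA+ij\,\n b\,\ad_b^{j-1}A$, this proves \eqref{ad}.

The lemma now follows from \eqref{ad}, the identity
\[
b^NB-Bb^N=\sum_{j=1}^N\binom Nj(\ad_b^jB)\,b^{N-j},
\]
and the pointwise inequality $s^{-j/2}b^{N-j}\le b^N+s^{-N/2}$.
\end{proof}

\end{document}
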